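# Quantum moats of any shape act as quantum walls at almost all large depths

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive δ-function (a "moat") can divide a box into two wells as effectively as a repulsive one (a "wall"). We prove that this holds for barriers of arbitrary shape in any dimension, even if they change sign, once a set of couplings of density zero is discarded. For barriers of one sign, the wall also controls the moat quantitatively. The mean leakage of the lowest states is bounded by the energy shift of the wall, with an optimal universal constant. If that shift falls off with exponent $\beta$, the rescaled shift of the moat has a Cauchy distribution with centre $-\cos\pi\beta$ and half-width $\sin\pi\beta$. In one and two dimensions, every moat that separates two symmetric wells has exact bonding and anti-bonding eigenstates close to those of the wall, at almost all large depths.

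## I. Introduction

A classical particle that reaches the edge of a cliff falls off, but a slow quantum particle usually turns back. In units with $\hbar=2m=1$, a wave of energy $k^2$ meeting a downward step of depth $\lambda$ is reflected with probability

$$|R|^2=\left(\frac{\sqrt{k^2+\lambda}-k}{\sqrt{k^2+\lambda}+k}\right)^2,\tag{1}$$

which tends to one as $\lambda\to\infty$. Ibrahim and Marsiglio [1] used reflection of this kind to build a double well. They placed an attractive δ-function in the middle of a box, and found even and odd superpositions of "left" and "right" much like those of a repulsive barrier. They later treated a rectangular moat [2].

How much of this survives when nothing can be solved exactly? A general moat has more and more internal levels as it deepens. Any of them may resonate with the outside states, and above one dimension their positions are generally unknown. We will show that their positions are not needed, because the statistics of the moat can be deduced from the wall of the same shape.

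We first review earlier work. Section III then proves that moats confine wave functions as walls do, and Sec. IV treats energies and exact eigenstates.

## II. Historical context

The theory of walls rests on monotonicity. As a positive potential is raised, the Hamiltonian converges to one whose wave functions vanish on the barrier [3,4]. Rates are known in many cases [5], including complete expansions for step walls with smooth boundaries in the plane [6].

This argument fails for moats. Zel'dovich noticed that a deep, narrow well disturbs an outer spectrum strongly only near its binding thresholds [7]. The closest rigorous work is by Gesztesy, Gurarie, Holden, Klaus, Sadun, Simon and Vogl [8]. For negative or sign-changing potentials *in one dimension*, they showed that the spectrum is close to that of the infinite wall for most large couplings, with rapid cascades in between.

In three dimensions, BelHadjAli and BenAmor proved convergence along suitable sequences of depths for a spherical δ-shell [9]. Negative perturbations have also been studied abstractly [10]. Recently Koke [11] proved convergence for perturbations of indefinite sign, provided that the Hamiltonian compressed to the kernel of the perturbation is essentially self-adjoint. That hypothesis fails already for a rectangular moat, where the compression forces both the value and the slope to vanish at the edge.

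Our main tool is borrowed. Averaging over a Lorentzian distribution of couplings makes the coupling imaginary, as in Lloyd's model of disorder [12] and in spectral averaging [13]. Strong absorbers are also known to reflect (see, for example, Ref. [14]). Aizenman and Warzel [15] explained how analyticity produces Cauchy distributions in spectral problems. The semiclassical scattering length of Gribakin and Flambaum [16], taken with a random phase, is a radial precursor of our Result 3.

To our knowledge, the new contributions are the bounds in Results 1 and 4, and the validity of Results 2 and 3 for arbitrary shapes and dimensions.

## III. Equivalence of strong walls and moats of arbitrary shape

Let the box $\Omega\subset\mathbb R^d$ be any bounded open set, with hard outer walls, and let

$$H_g=-\nabla^2+U+g\,(W+S\,\delta_\Sigma).\tag{2}$$

Here $U,W,S$ are bounded, real and measurable, and $\Sigma$ is a compact Lipschitz hypersurface (a finite set if $d=1$). Adding a constant, we take $U\ge1$. The barrier has *one sign* if $W,S\ge0$. Then $g>0$ is a wall and $g=-\lambda<0$ is a moat.

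Precisely, $H_g$ is the operator of the form $h+gw$ on the Sobolev space $H^1_0(\Omega)$, where

$$h(u,v)=\int(\nabla\bar u\cdot\nabla v+U\bar uv)\,dx,\qquad w(u,v)=\int\bar uv\,d\mu,$$

and $d\mu=W\,dx+S\,d\Sigma$. We write $h[u]=h(u,u)$, and likewise for other forms. The trace inequality gives $|w[u]|\le\epsilon h[u]+C_\epsilon\|u\|^2$ for every $\epsilon>0$. Hence $H_g$ is an analytic family with compact resolvent for all complex $g$ [3, Ch. VII]. For the same reason, $w(u,v)=\langle H_0^{1/2}u,KH_0^{1/2}v\rangle$ defines a compact self-adjoint operator $K$.

The infinite wall $H_\infty$ is the operator of $h$ restricted to the kernel of $w$, which consists of the functions vanishing on the barrier. It acts in the $L^2$ closure $\mathcal H_\infty$ of these functions, which we assume is nonzero. If $\Pi_0$ projects onto $\ker K$, then

$$H_g^{-1}=H_0^{-1/2}(1+gK)^{-1}H_0^{-1/2},\qquad H_\infty^{-1}\oplus0=H_0^{-1/2}\Pi_0H_0^{-1/2}.\tag{3}$$

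For a barrier of one sign, $K\ge0$, so $(1+gK)^{-1}\to\Pi_0$ strongly as $g\to+\infty$ or $g\to-i\infty$. Since $H_0^{-1/2}$ is compact,

$$H_g^{-1}\to H_\infty^{-1}\oplus0\quad\text{in norm, as } g\to+\infty\text{ or }g\to-i\infty.\tag{4}$$

In particular, the levels of the wall rise to those of $H_\infty$, and the corresponding spectral projections converge.

### A solvable example

The rectangular barrier [2] shows what can be hoped for when $g\to-\infty$. Take two wells of width $a$, separated by a region of width $2b$ where $W=1$, and drop the constant $U$. With $\kappa^2=k^2-g$, the levels $k^2$ satisfy

$$\tan ka=\frac k\kappa\cot\kappa b\ \ \text{(even)},\qquad \tan ka=-\frac k\kappa\tan\kappa b\ \ \text{(odd)}.$$

A high wall lowers the level $E=\pi^2/a^2$ by $\Delta(g)\sim2E/(a\sqrt g)$ for both parities. Away from the poles, the leading shifts for the moat are

$$\Delta(\lambda)\cot(b\sqrt\lambda)\ \ \text{(even)},\qquad-\Delta(\lambda)\tan(b\sqrt\lambda)\ \ \text{(odd)}.\tag{5}$$

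Along the depths $\lambda=(n\pi/b)^2$, however, the even condition tends to $\cot ka=kb/2$, and there is no even level near $E$. Any general statement must therefore exclude some depths.

### Averaging over the coupling

Define the Lorentzian average

$$\mathbb E_\Lambda F=\int_{-\infty}^\infty F(g)\,\frac{\Lambda\,dg}{\pi(g^2+\Lambda^2)}.$$

For $F\ge0$ it controls the uniform average:

$$\frac1\Lambda\int_{-\Lambda}^{\Lambda}F(g)\,dg\le2\pi\,\mathbb E_\Lambda F.\tag{6}$$

If $F$ is bounded and analytic for $\operatorname{Im}g<0$, Poisson's formula gives $\mathbb E_\Lambda F=F(-i\Lambda)$. For a barrier of one sign and $\operatorname{Im}g\le0$, the numerical range of $H_g$ lies in the closed lower half-plane. Thus $\|(H_g-z)^{-1}\|\le1/\operatorname{Im}z$ when $\operatorname{Im}z>0$, and we obtain Lloyd's identity

$$\mathbb E_\Lambda(H_g-z)^{-1}=(A-z)^{-1},\qquad A\equiv H_{-i\Lambda}.\tag{7}$$

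Now let $H_\infty\psi=E\psi$ with $\|\psi\|=1$, and put $G_g(z)=\langle\psi,(H_g-z)^{-1}\psi\rangle$. For real $g$ and $\eta>0$, define the leakage

$$L_\eta(g)=\Big\langle\psi,\frac{(H_g-E)^2}{(H_g-E)^2+\eta^2}\,\psi\Big\rangle=1-\eta\operatorname{Im}G_g(E+i\eta).\tag{8}$$

The probability that a measured energy differs from $E$ by more than $\eta$ is at most $2L_\eta$. Also $|e^{-ity}-1|^2\le\min(4,t^2y^2)$, so the spectral theorem gives

$$\sup_{|t|\le T}\|e^{-itH_g}\psi-e^{-itE}\psi\|^2\le8L_{2/T}(g).\tag{9}$$

### The wall bounds the moat

**Result 1.** *Let the barrier have one sign. Let $\psi$ be any normalized ground state of $H_\infty$, with energy $E$, and let $E-\Delta(\Lambda)$ be the ground state energy of the wall $H_\Lambda$. For all $\Lambda,\eta>0$,*

$$\mathbb E_\Lambda L_\eta\le\frac{1+\sqrt2}{2}\,\frac{\Delta(\Lambda)}{\eta}.\tag{10}$$

*No smaller universal constant is possible. Consequently, for all $T>0$,*

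$$\frac1\Lambda\int_0^\Lambda\sup_{|t|\le T}\|e^{-itH_{-\lambda}}\psi-e^{-itE}\psi\|^2\,d\lambda\le4\pi(1+\sqrt2)\,T\Delta(\Lambda).\tag{11}$$

*Proof.* Write $\Delta=\Delta(\Lambda)$, $z=E+i\eta$ and $h_E=h-E\langle\cdot,\cdot\rangle$. Since $L_\eta\le1$, we may assume $\Delta\le\eta$.

Define $v$ by $\psi+v=-i\eta(A-z)^{-1}\psi$. Because $w(\varphi,\psi)=0$, every $\varphi\in H^1_0(\Omega)$ satisfies

$$h_E(\varphi,\psi)+h_E(\varphi,v)-i\Lambda w(\varphi,v)-i\eta\langle\varphi,v\rangle=0.$$

Set $p=\Lambda w[v]+\eta\|v\|^2$ and $q=h_E[v]$. Taking $\varphi=\psi$ and then $\varphi=v$, and using $h_E[\psi]=0$, we find

$$h_E(\psi,v)=i\eta\langle\psi,v\rangle=-(q+ip).\tag{12}$$

Equations (7) and (8) then give $\mathbb E_\Lambda L_\eta=-\operatorname{Re}\langle\psi,v\rangle=p/\eta$.

The wall enters through the form

$$B=h_E+\Lambda w+\Delta\langle\cdot,\cdot\rangle,\tag{13}$$

which is non-negative by the definition of $\Delta$. We have

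$$B[\psi]=\Delta,\qquad B[v]\le p+q,\qquad B(\psi,v)=-(q+ip)(1-i\Delta/\eta).$$

The Cauchy–Schwarz inequality for $B$ yields

$$p^2+q^2\le\Delta\,(p+q).$$

This places $(p,q)$ in the disc with centre $(\Delta/2,\Delta/2)$ and radius $\Delta/\sqrt2$. Hence $p\le(1+\sqrt2)\Delta/2$, which is Eq. (10). Equation (11) follows from Eqs. (6) and (9).

For optimality, take $\Omega=(-\ell,1)$ with a δ-function at the origin, and drop the constant $U$. Put $\Lambda=\gamma/\ell$, and let $\ell\to0$ with $\gamma$ and $\eta$ fixed. Here $\psi=\sqrt2\sin\pi x$ on $(0,1)$. The wall levels satisfy $k\cot k+k\cot k\ell+\Lambda=0$, so $\Delta\sim2\pi^2\ell/(1+\gamma)$. With $k^2=z$, the jump condition gives

$$v(0)=\frac{\psi'(0^+)}{k\cot k+k\cot k\ell-i\Lambda}\sim\frac{\sqrt2\,\pi\ell}{1-i\gamma}.$$

Since $h_E(\psi,v)=-\psi'(0^+)v(0)$, Eq. (12) gives $p/\Delta\to\gamma(1+\gamma)/(1+\gamma^2)$. At $\gamma=1+\sqrt2$ this equals $(1+\sqrt2)/2$. ∎

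In a symmetric double well, $\psi$ may be the ground state of the left well. Equation (11) then says that, at most depths, the particle stays on the left for all times $T\ll1/\Delta$. This time scale cannot be improved in general, since the leading splitting in Eq. (5) is at least $2\Delta$ in magnitude.

### All states, and barriers of both signs

Call a set $\mathcal N\subset\mathbb R$ *of density zero* if $|\mathcal N\cap[-\Lambda,\Lambda]|/\Lambda\to0$ as $\Lambda\to\infty$.

**Result 2.** *Let $W$ and $S$ have arbitrary signs. There is a set $\mathcal N$ of density zero such that, for every $f\in\mathcal H_\infty$ and every $T$,*

$$\sup_{|t|\le T}\|e^{-itH_g}f-e^{-itH_\infty}f\|\to0\qquad\text{as }|g|\to\infty,\ g\notin\mathcal N.$$

*Proof.* Equation (7) is no longer available, so we begin at real energies. Fix an eigenstate $\psi$ of $H_\infty$, with energy $E$, and a number $x\in[-1,0]$. Applying Eq. (3) with $U-x$ in place of $U$ gives

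$$G_g(x)=\frac1{E-x}+\Phi_+(g)+\Phi_-(g),\qquad\Phi_\pm(g)=\sum_{\pm s_j>0}\frac{c_j}{1+gs_j}.$$

The $s_j$ are the nonzero eigenvalues of the corresponding $K$, and the weights $c_j\ge0$ have a finite sum.

For $\tau>0$, the functions $e^{\pm i\tau\Phi_\pm}$ are bounded and analytic in $\operatorname{Im}g<0$. Therefore

$$\mathbb E_\Lambda e^{\pm i\tau\Phi_\pm}=e^{\pm i\tau\Phi_\pm(-i\Lambda)}\to1,$$

by dominated convergence in the sum. By Lévy's continuity theorem, $\Phi_\pm\to0$ in probability under $\mathbb E_\Lambda$.

To reach complex energies, let $G_\infty(z)=1/(E-z)$ and

$$F_g(z)=\frac1{G_g(z)+i}-\frac1{G_\infty(z)+i}.$$

This function is analytic for $\operatorname{Im}z\ge0$, with $|F_g|\le2$ there. Let $\omega$ be the Poisson measure of the point $z_0=E+i\eta$, and let $\theta=\omega([-1,0])>0$. The previous paragraph and Fubini's theorem give $\mathbb E_\Lambda\int_{-1}^0|F_g|\,d\omega\to0$. Subharmonicity of $\log|F_g|$ and Jensen's inequality give

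$$|F_g(z_0)|\le2^{1-\theta}\Big(\frac1\theta\int_{-1}^0|F_g|\,d\omega\Big)^{\theta}.$$

Since $|G_g(z_0)|\le1/\eta$, it follows that $G_g(z_0)\to G_\infty(z_0)=i/\eta$ in probability. By Eq. (8),

$$\mathbb E_\Lambda L_\eta\to0\quad\text{for every eigenstate and every }\eta>0.\tag{14}$$

Now take an orthonormal eigenbasis $\psi_n$ of $H_\infty$, with leakages $L^{(n)}_\eta$. By Eqs. (6) and (14), the mean of $\sum_n2^{-n}L_1^{(n)}(g)$ over $[-\Lambda,\Lambda]$ tends to zero. A bounded non-negative function with this property tends to zero outside a set of density zero (the Koopman–von Neumann lemma).

Since $L_\eta\le\max(1,\eta^{-2})L_1$, Eq. (9) proves the claim for each $\psi_n$. Linearity and unitarity extend it to all $f\in\mathcal H_\infty$. ∎

## IV. Energies and eigenstates of the moat

From now on the barrier has one sign.

### The distribution of the energy shift

Let $E$ be any non-degenerate level of $H_\infty$, with normalized eigenstate $\psi$. If the system has a mirror symmetry, non-degeneracy within one parity sector suffices, and we work in that sector. Write the corresponding level of the wall as $E-\Delta_\psi(g)$.

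**Result 3.** *Suppose that $\Delta_\psi>0$ and that, for some $0\le\beta\le1$,*

$$\Delta_\psi(x\Lambda)/\Delta_\psi(\Lambda)\to x^{-\beta}\quad\text{as }\Lambda\to\infty,\text{ for every }x>0.$$

*Choose $\lambda$ uniformly in $[0,\Lambda]$, and let $\mathcal E$ be the outcome of measuring $H_{-\lambda}$ in the state $\psi$. As $\Lambda\to\infty$,*

$$\frac{\mathcal E-E}{\Delta_\psi(\lambda)}\ \longrightarrow\ X=-\cos\pi\beta+\mathsf C\sin\pi\beta\tag{15}$$

*in distribution, where $\mathsf C$ has the Cauchy density $1/[\pi(1+y^2)]$.*

*Proof.* Fix $z$ with $\operatorname{Im}z>0$, and define

$$F_\Lambda(\zeta)=\Delta_\psi(\Lambda)\,G_{\Lambda\zeta}\big(E+z\Delta_\psi(\Lambda)\big),\qquad F(\zeta)=\frac1{-\zeta^{-\beta}-z},$$

with $-\pi\le\arg\zeta\le0$. Both functions are analytic in the lower half-plane and bounded there by $1/\operatorname{Im}z$.

For $\zeta>0$ the barrier is a wall. By Eq. (4), the weight of $\psi$ in the level $E-\Delta_\psi(\Lambda\zeta)$ tends to one. Hence $F_\Lambda(\zeta)\to F(\zeta)$ on the positive axis.

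We now use two standard facts [17]. The boundary values of bounded analytic functions form a weak-* closed subspace of $L^\infty(\mathbb R)$. Such a function is also determined by its boundary values on any set of positive measure.

Every weak-* limit point of the bounded family $F_\Lambda$ agrees with $F$ on the positive axis, and therefore equals $F$. So $F_\Lambda\to F$ in the weak-* sense on the *negative* axis too. For every interval $J\subset(0,1)$,

$$\int_JF_\Lambda(-x)\,dx\to\int_J\frac{dx}{-x^{-\beta}e^{i\pi\beta}-z}.$$

The left integrand is the expectation of $1/(Y-z)$ at depth $\lambda=x\Lambda$, where $Y=(\mathcal E-E)/\Delta_\psi(\Lambda)$. The right integrand is the expectation of $1/(x^{-\beta}X-z)$.

Convergence of Stieltjes transforms, for measures of equal total mass, implies weak convergence. Thus $(x,Y)$ converges in distribution to $(x,x^{-\beta}X)$, with $X$ independent of $x$. Multiplying $Y$ by $\Delta_\psi(\Lambda)/\Delta_\psi(x\Lambda)\to x^\beta$ gives Eq. (15). ∎

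The two solvable models provide checks. For a δ-function between wells of width $a$, the even level obeys $\tan ka=-2k/g$, so $\Delta_\psi\sim4E/(ag)$ and $\beta=1$. Then $X=1$, and the moat raises the even level by the amount the wall lowers it. This is the inverted doublet of Ref. [1].

For the rectangular barrier, $\beta=\tfrac12$ and $X=\mathsf C$. This agrees with Eq. (5), because the tangent of a uniformly distributed angle has a Cauchy distribution. Result 3 gives the same law for every shape whose wall shift is asymptotic to a positive multiple of $g^{-1/2}$.

Integrating the Cauchy density gives, for $0<\beta\le1$,

$$\Pr(\mathcal E>E)\to\beta,\qquad\Pr\big(\mathcal E>E-\Delta_\psi(\lambda)\big)\to\frac{1+\beta}2.\tag{16}$$

Reference [1] observed that the δ-function moat squeezes the particle more than the wall does. Equation (16) says how often this happens in general, when squeezing is measured by energy. The moat gives a higher energy than the wall of equal strength with limiting probability greater than one half. It exceeds even the infinite wall with probability $\beta$.

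### Exact eigenstates

So far $\psi$ has only been shown to be nearly stationary. It might still be spread over many closely spaced eigenstates of the moat. We now exclude this for $d\le2$.

Let $P$ project onto the eigenspace of a level $E$ of $H_\infty$, which may be degenerate. Let $Q_g$ be the spectral projection of $H_g$ for the window $[E-\eta,E+\eta]$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Result 4.** *Let $d\le2$. For every level $E$ there are widths $\eta(\Lambda)\to0$ such that $\mathbb E_\Lambda\|Q_g-P\|_2^2\to0$. For the lowest level, if $\Delta(\Lambda)>0$, one may take $\eta=\sqrt{\Delta(\Lambda)}$. Then, for all large $\Lambda$,*

$$\mathbb E_\Lambda\|Q_g-P\|_2^2\le C\sqrt{\Delta(\Lambda)},\tag{17}$$

*with $C$ independent of $\Lambda$.*

*Proof.* We start from

$$\|Q_g-P\|_2^2=\operatorname{tr}P(1-Q_g)+\operatorname{tr}(1-P)Q_g.\tag{18}$$

The first term is at most $2\sum L_\eta$, summed over an orthonormal basis of the eigenspace. It is controlled by Eqs. (10) and (14). The second term counts unwanted levels in the window. For it we need a bound on the mean density of states, of the type introduced by Wegner [18], that is uniform in $\Lambda$.

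*Step 1: a trace bound.* Let $\chi_k$ and $\varepsilon_k$ be the real normalized eigenfunctions and the eigenvalues of the wall $H_\Lambda$. Hard boundaries and non-negative potentials, including surface terms, only decrease the heat kernel [19, Ch. 2]. The kernel of $e^{-tH_\Lambda}$ therefore satisfies

$$0\le p_t(x,y)\le(4\pi t)^{-d/2}e^{-t}\le\frac1{4t}.$$

The last inequality uses $d\le2$. It follows that

$$\sum_ke^{-2t\varepsilon_k}\chi_k(x)^2=\int p_t(x,y)^2\,dy\le\frac1{4t}\,(e^{-tH_\Lambda}1)(x).$$

Multiplying by $4t$ and integrating over $t>0$ gives

$$\sum_k\chi_k^2/\varepsilon_k^2\le r,\qquad r\equiv H_\Lambda^{-1}1.$$

Each $\chi_k$ is bounded, so the finite partial sums lie in $H_0^1(\Omega)$. The inequality therefore also holds for their traces on $\Sigma$.

Next, test $H_\Lambda r=1$ against $\varphi=\min(r/s,1)$, with $s>0$. Since $h(\varphi,r)\ge0$, we get $\Lambda\int\varphi r\,d\mu\le|\Omega|$. Letting $s\to0$,

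$$\sum_k\Lambda\,w[H_\Lambda^{-1}\chi_k]\le\Lambda\int r\,d\mu\le|\Omega|.$$

Equation (3) and the inequality $(1+\Lambda s)^2\le2|1-i\Lambda s|^2$ show that $w[A^{-1}f]\le2w[H_\Lambda^{-1}f]$. Equation (3) and Hölder's inequality for traces give $\|A^{-1}\|_2^2\le\operatorname{tr}H_0^{-2}$, which is finite by comparison with a cube containing $\Omega$.

Define the positive operator $D$ by $\langle f,Df\rangle=\Lambda w[A^{-1}f]+\|A^{-1}f\|^2$. We have shown that

$$\operatorname{tr}D\le C_0\equiv2|\Omega|+\operatorname{tr}H_0^{-2},$$

whatever the shape or strength of the barrier.

*Step 2: counting levels.* Let $0<\eta\le1$, $z=E+i\eta$ and $M=\|(A-z)^{-1}(1-P)\|$. Take an orthonormal basis $e_n$ of the range of $1-P$, and put

$$u_n=(A-z)^{-1}e_n=A^{-1}\big[1+z(A-z)^{-1}\big]e_n.$$

Since $Q_g\le2\eta\operatorname{Im}(H_g-z)^{-1}$, Eq. (7) gives

$$
\begin{aligned}
\mathbb E_\Lambda\operatorname{tr}(1-P)Q_g&\le2\eta\sum_n\operatorname{Im}\langle e_n,u_n\rangle\\
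&=2\eta\sum_n\big(\Lambda w[u_n]+\eta\|u_n\|^2\big)\\
&\le2\eta\,(1+|z|M)^2\,C_0.
\end{aligned}\tag{19}
$$

At fixed $\eta$, Eq. (4) shows that $(A-z)^{-1}\to(H_\infty-z)^{-1}\oplus0$ in norm. Hence $\limsup_{\Lambda\to\infty}M$ is at most the inverse distance from $E$ to the other levels of $H_\infty$.

Together with Eq. (14), this bounds the upper limit of the average of Eq. (18) by a constant times $\eta$. Letting $\eta\to0$ slowly enough proves the first assertion.

*Step 3: the rate.* Let $E$ be the lowest level, and let $\eta=\sqrt\Delta\le1$, so that $\Delta\le\eta$. We must bound $M$ uniformly in $\Lambda$. Let $(A-z)u=f$ with $Pf=0$, and recall the form $B$ of Eq. (13).

Testing this equation against a unit vector $\psi$ in the range of $P$ gives $B(\psi,u)=(\Delta+i\eta)\langle\psi,u\rangle$. By Cauchy–Schwarz, $\eta^2|\langle\psi,u\rangle|^2\le\Delta B[u]$. Therefore $\|Pu\|^2\le B[u]$.

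Testing against $u$ itself gives

$$B[u]\le\operatorname{Re}\langle u,f\rangle-\operatorname{Im}\langle u,f\rangle\le\sqrt2\,\|u\|\|f\|.$$

Equation (4) applies equally with $H_0+P$ in place of $H_0$, and the lowest level of $H_\infty+P$ exceeds $E$. So there is a fixed $\delta>0$ such that, for large $\Lambda$,

$$\delta\|u\|^2\le B[u]+\|Pu\|^2\le2\sqrt2\,\|u\|\|f\|.$$

Thus $M\le2\sqrt2/\delta$. By Eqs. (10) and (19), the two terms of Eq. (18) have averages $O(\Delta/\eta)$ and $O(\eta)$. Both are $O(\sqrt\Delta)$. ∎

### The double well

Suppose that $d\le2$ and that the system has a mirror symmetry. Suppose also that the ground space of $H_\infty$ is spanned by a left state $\psi_L$ and its mirror image $\psi_R$, which do not overlap.

If $\|Q_g-P\|_2<\epsilon\le1$, then $Q_g$ and $P$ have equal rank in each parity sector. The window then contains exactly one even eigenstate $\phi_+$ and one odd eigenstate $\phi_-$. For unit vectors with suitably chosen phases, the distance between the vectors is at most the Hilbert–Schmidt distance between their projections. Hence

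$$\Big\|\phi_\pm-\frac{\psi_L\pm\psi_R}{\sqrt2}\Big\|<\epsilon.\tag{20}$$

By Eqs. (6) and (17) and Markov's inequality, this holds for all depths in $[0,\Lambda]$ except a fraction at most $2\pi C\sqrt{\Delta(\Lambda)}/\epsilon^2$. That fraction tends to zero. The doublet of the wall converges to the same two superpositions, by Eq. (4). This is the conclusion of Ref. [1], now for an arbitrary moat.

A measurement in either superposition returns the corresponding doublet energy with probability tending to one. For $d\le2$, Eq. (15) therefore describes the exact eigenvalues whenever its hypothesis holds.

### The role of the dimension

The restriction $d\le2$ in Eq. (17) is necessary. Let $S=0$, and let $W$ be bounded below by a positive constant on some ball in $\Omega$. By the variational principle and Weyl's law in that ball, at least $c\Lambda^{d/2}$ levels cross the whole window as $\lambda$ runs from $0$ to a large $\Lambda$.

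By the Hellmann–Feynman theorem, $\operatorname{tr}WQ_{-\lambda}$ is the total speed of the levels in the window. Its integral over $\lambda$ is thus at least $2\eta c\Lambda^{d/2}$. Also $WP=0$, so $W\le\|W\|_\infty(1-P)$. Equation (18) then gives, for $\eta\le1$,

$$\frac1\Lambda\int_0^\Lambda\|Q_{-\lambda}-P\|_2^2\,d\lambda\ge\frac{2c}{\|W\|_\infty}\,\eta\,\Lambda^{d/2-1}.$$

For the window $\eta=\sqrt\Delta$, Eq. (17) therefore has exactly the right order when $d=2$, and is false when $d\ge3$. We have not settled whether, for $d\ge3$, a single one of the many eigenstates in the window remains close to $\psi$.

## V. Summary

Every barrier of the form (2), whatever its shape, sign or dimension, confines a particle like an infinite wall at almost all large couplings. For barriers of one sign, the explanation is that the resolvent is a bounded analytic function of the coupling in a half-plane. Walls and moats occupy the two halves of its boundary, so the one determines the other.

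This gives the optimal leakage bound (10) and the distribution (15) of the energy shift. With a uniform count of the moat's own levels, it also gives the bonding and anti-bonding eigenstates (20) in one and two dimensions. The pseudopotential description of Refs. [1,2] requires approximations to the bound states of the moat, whereas these results require only the behaviour of the wall.
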